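\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\title{Short proofs of stability and Weyl asymptotics\\ in self-generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rd}{{\rm d}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os, Fournais and Solovej studied the ground state energy of free
fermions in an external potential and a self-generated magnetic field
with energy $\beta\int B^2$. They proved the non-magnetic Weyl law in
the limit $h\to0$, $\beta h\to\infty$, and nearly matching upper and
lower bounds for all $\beta h$. We give short proofs of both theorems
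under the original hypotheses. An eigenvalue count reduces the Pauli
operator to the Schr\"odinger operator. For the latter the particle
density is bounded independently of the field, so that a single
coherent state estimate has an error linear in the field energy.
The upper bound for small $\beta h$ comes from an explicit Gaussian
state on a ring, which also narrows the gap between the two bounds
to a power of a logarithm.
\end{abstract}

\medskip\noindent
{\it Running title:} Short proofs for self-generated fields.

\section{Introduction}\label{sec:intro}

The ground state energy of non-interacting fermions in a potential $-V$
is the sum of the negative eigenvalues of the one-particle Hamiltonian.
In a magnetic field $B=\nabla\times A$ the kinetic part of this
Hamiltonian is the Schr\"odinger operator or, for spin $\frac12$, the
Pauli operator,
$$
T^{\rm S}_h(A)=(-ih\nabla+A)^2,\qquad
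T^{\rm P}_h(A)=[\bsigma\cdot(-ih\nabla+A)]^2=T_h^{\rm S}(A)+h\,\bsigma\cdot B .
$$
They act in $L^2(\bR^3)$ and $L^2(\bR^3;\bC^2)$ respectively, and
$\bsigma$ is the vector of Pauli matrices. The field is called
self-generated when it is itself subject to minimization:
\begin{equation}\label{eq:energy}
E^{\rm S,P}(\beta,h,V)=\inf_{A\in H^1(\bR^3;\bR^3)}
\Big[\tr\big(T^{\rm S,P}_h(A)-V\big)_-+\beta\int B^2\Big].
\end{equation}
Here $x_-=\min\{x,0\}$ and $[x]_+=\max\{x,0\}$, integrals without a
domain are over $\bR^3$, and $\beta=\infty$ stands for $A=0$. The
trace is defined in Appendix~\ref{app:forms}. Throughout we write
$$
\kappa=\beta h .
$$

Erd\H os and Solovej \cite{ES2} proved that the energy
\eqref{eq:energy} obeys the non-magnetic Weyl law as $h\to0$ if
$\beta h^2\ge c>0$. In that regime much finer expansions are known
\cite{EFS2,Iv}, and they lead to the Scott correction for large atoms
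\cite{EFS3}. Erd\H os, Fournais and Solovej \cite{EFS1} found the
threshold for the leading term. The Weyl law holds as soon as
$\kappa\to\infty$, while for small $\kappa$ the quantity $h^3E^{\rm P}$
behaves roughly like $-\kappa^{-3}$. These are the two main theorems of
\cite{EFS1}, and our purpose is to prove them more simply.

\subsection{Relation to earlier proofs}

The only earlier proof known to us of the Weyl law in the whole range
$\kappa\to\infty$ is that of \cite{EFS1}, which develops the method of
\cite{ES2}. It localizes to a large ball and then to small boxes. In
each box it cuts off the vector potential and applies the
Lieb--Thirring inequality of Lieb, Loss and Solovej \cite{LLS} in order
to discard the boxes with large field energy. In the remaining boxes
$A$ is replaced by its mean. The error is estimated by the
Lieb--Thirring and Sobolev inequalities, with a parameter adapted to
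each box. The boxes must be sorted in this way because the error grows
like the power $5/2$ of the local field energy.

We also replace $A$ locally by a constant, but we make every magnetic
error {\it linear} in $\int B^2$, so that $\beta\int B^2$ absorbs it
for every $A$. This takes two steps.
\begin{enumerate}
\item We first remove the spin (Proposition~\ref{prop:spin}). We use
the running energy scale argument of \cite{LLS}, but leave its main
term unestimated. The resulting inequality also contains the
stability bound.
\item Without spin, and for a bounded potential, the diamagnetic
inequality bounds the density of the Fermi gas by a constant times
$h^{-3}$, whatever the field. The cost of freezing $A$ is then an
$L^2$ quantity, controlled by
$\|A(\cdot+z)-A\|_2\le|z|\,\|B\|_2$ (Proposition~\ref{prop:cs}).
\end{enumerate}
No boxes, cutoff vector potentials or a priori bounds on the field
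are needed in this argument. The coherent state method of the second
step goes back to \cite{Be,L}; see \cite{Fr} for a recent account.
Bounding a density by an $L^2\to L^\infty$ norm is also standard. For
self-generated fields Ivrii \cite{Iv} does this with the Pauli
operator, under an a priori bound on the field energy.

For the upper bound at small $\kappa$ we keep the idea of \cite{EFS1}
of packing disjointly supported states of low energy. There the states
are cut out of rapidly decaying zero modes, which are obtained from the
theory of Dirac operators on the Hopf fibration \cite{ES1}. It is
enough, however, to solve the zero mode equation in a solid torus, and
there one can write down a solution. Our formula combines the
exponential factor of Aharonov and Casher \cite{AC} with the device of
Loss and Yau \cite{LY} of trading a scalar term for a vector potential
parallel to the spin. In two dimensions, approximate zero modes on
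bounded regions were studied by Elton \cite{El}.

\section{Results}\label{sec:results}

The following two statements are Theorems 2.1 and 2.2 of \cite{EFS1}.
We set $L=(15\pi^2)^{-1}$, so that
$(2\pi)^{-3}\int(p^2-v)_-\,\rd p=-Lv^{5/2}$ for $v\ge0$. The letters
$C,c$ denote positive universal constants that may vary from line to line.

\begin{theorem}[Stability bounds]\label{thm:stab}
Let $h>0$ and $\beta\in(0,\infty]$. If $V\in L^1_{\rm loc}(\bR^3)$ and
$[V]_+\in L^{5/2}(\bR^3)\cap L^4(\bR^3)$, then
\begin{equation}\label{eq:lower}
h^3E^{\rm P}(\beta,h,V)\ge-C\int[V]_+^{5/2}-C\kappa^{-3}\int[V]_+^4 .
\end{equation}
If $V$ is continuous with compact support and $0<\e<1/3$, then
\begin{equation}\label{eq:upper}
h^3E^{\rm P}(\beta,h,V)\le-\frac L2\int[V]_+^{5/2}
-C_\e\,\kappa^{-3+2\e}\int[V]_+^{4-\e}+\cE_V(h).
\end{equation}
Here $C_\e>0$ depends only on $\e$, while $\cE_V(h)$ depends only on
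$V,\e,h$ and tends to zero as $h\to0$.
\end{theorem}

\begin{theorem}[Weyl law for weak fields]\label{thm:weak}
If $V\in L^{5/2}(\bR^3)\cap L^4(\bR^3)$, then
\begin{equation}\label{eq:weylP}
\lim_{\substack{h\to0\\ \beta h\to\infty}}h^3E^{\rm P}(\beta,h,V)
=\lim_{h\to0}h^3E^{\rm P}(\infty,h,V)=-2L\int[V]_+^{5/2}.
\end{equation}
If $V\in L^{5/2}(\bR^3)$, then
\begin{equation}\label{eq:weylS}
\lim_{\substack{h\to0\\ \beta h\to\infty}}h^3E^{\rm S}(\beta,h,V)
=\lim_{h\to0}h^3E^{\rm S}(\infty,h,V)=-L\int[V]_+^{5/2}.
\end{equation}
\end{theorem}

{\it Remark.} In \cite{EFS1} the bound \eqref{eq:upper} is stated for
$V\in C_0^1$. Besides needing only continuity, our proof replaces the
loss $\kappa^{2\e}$ by a logarithm. If $V$ is continuous, compactly
supported and positive somewhere, then \eqref{eq:packing} below, with
a single cube, gives a constant $c_V>0$ such that for all small $\kappa$
$$
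\limsup_{h\to0}h^3E^{\rm P}(\kappa/h,h,V)\le-c_V\,\kappa^{-3}|\log\kappa|^{-6}.
$$

\medskip

We quote three classical results, all of them about spinless operators.
Let $S=T^{\rm S}_h(A)$ with $A\in L^2_{\rm loc}$, and let $N(H)$ be the
dimension of the spectral subspace of $H$ for $(-\infty,0)$.
The {\it diamagnetic inequality} \cite{AHS,S} gives, for bounded real
$U$ and $f\in L^2$,
\begin{equation}\label{eq:dia}
|e^{-(S-U)}f|\le e^{\|U\|_\infty}\,e^{h^2\Delta}|f|\qquad\text{a.e.}
\end{equation}
The {\it Cwikel--Lieb--Rozenblum (CLR) bound} holds with a constant
independent of $A$ \cite{AHS,S}:
\begin{equation}\label{eq:clr}
N(S-U)\le Ch^{-3}\int[U]_+^{3/2}.
\end{equation}
The {\it non-magnetic Weyl law} (see e.g.\ \cite[Theorem 1]{Fr}) states that
\begin{equation}\label{eq:weyl0}
\lim_{h\to0}h^3\tr(-h^2\Delta-V)_-=-L\int[V]_+^{5/2},
\qquad V\in L^{5/2}(\bR^3).
\end{equation}
It is needed only to evaluate the trial field $A=0$. Since
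\begin{equation}\label{eq:layer}
-\tr H_-=\int_0^\infty N(H+s)\,\rd s,
\end{equation}
the CLR bound implies the Lieb--Thirring inequality \cite{LT}
\begin{equation}\label{eq:lt}
\tr(S-U)_-\ge-Ch^{-3}\int[U]_+^{5/2}.
\end{equation}
For $\beta=\infty$ all assertions follow from \eqref{eq:weyl0} and
\eqref{eq:lt}, so from now on $\beta<\infty$.

\section{Stability bounds: Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

We begin by comparing the Pauli energy with the Schr\"odinger energy.
This comparison is used for the lower bounds in both theorems.

\begin{proposition}[Removing the spin]\label{prop:spin}
Let $0\le V\in L^{5/2}(\bR^3)\cap L^4(\bR^3)$. For all $h,\beta>0$ and
$0<\delta\le1$,
$$
h^3E^{\rm P}(\beta,h,V)\ge
2h^3E^{\rm S}\big(\beta/4,h,(1+\delta)V\big)-C\delta^{-6}\kappa^{-3}\int V^4 .
$$
\end{proposition}

\begin{proof}
Fix $A$ and write $S=T^{\rm S}_h(A)$, $T=T^{\rm P}_h(A)$ and $b=2h|B|$.
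Let $\mu>0$. From $T\ge S-b/2$ and $T\ge0$ we get
\begin{align*}
(1+\delta)(T-V+s)&\ge\big[S-(1+\delta)V+s\big]+\delta\big[S-b/\delta+s\big]
&&(0<s\le\mu),\\
(2s/\mu)(T-V+s)&\ge\big[S-(s/\mu)(2V-s)\big]+\big[S-b+s^2/\mu\big]
&&(s>\mu).
\end{align*}
In the second line we used $(2s/\mu)T\ge2T\ge2S-b$. In both lines the
last bracket is at least $S-b/\delta+s^2/\mu$. The count $N$ is
unchanged by positive factors, and $N(H_1+H_2)\le N(H_1)+N(H_2)$. We
insert this in \eqref{eq:layer} and apply \eqref{eq:clr} to every
bracket except the very first. Since each bracket acts on two spin
components,
\begin{align*}
-\tfrac12\tr(T-V)_-&\le-\tr\big(S-(1+\delta)V\big)_-\\
&\quad+Ch^{-3}\int\!\!\int_0^\infty\Big((s/\mu)^{3/2}[2V-s]_+^{3/2}
+[b/\delta-s^2/\mu]_+^{3/2}\Big)\rd s\,\rd x\\
&\le-\tr\big(S-(1+\delta)V\big)_-
+\frac{C}{h^3\mu^{3/2}}\int V^4+\frac{C_0\,\mu^{1/2}}{\delta^2h}\int B^2
\end{align*}
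with a universal $C_0$. For $\mu^{1/2}=\delta^2\kappa/(4C_0)$ the last
term equals $\frac\beta4\int B^2$. Multiply by $-2$, add $\beta\int B^2$
and take the infimum over $A$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:stab}]
Replacing $V$ by $[V]_+$ does not raise the energy. Now use
Proposition~\ref{prop:spin} with $\delta=1$, followed by \eqref{eq:lt}.
\end{proof}

\subsection{Upper bound in Theorem~\ref{thm:stab}}

The trial state for one particle is a Gaussian from the lowest Landau
level, bent into a ring.

\begin{proposition}[A state on a ring]\label{prop:ring}
There is a universal constant $a>0$ with the following property. Let
$h,\beta>0$ and $v\ge\kappa^2$, and set
$$
t=1+\log(\sqrt v/\kappa),\qquad R=a\,h\kappa t^2/v .
$$
For every open cube $Q$ of side $R$ there are $A\in C_0^\infty(Q;\bR^3)$
and a normalized $\psi\in C_0^\infty(Q;\bC^2)$ such that
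\begin{equation}\label{eq:ring}
\int|\bsigma\cdot(-ih\nabla+A)\psi|^2+\beta\int|\nabla\times A|^2\le\frac v2 .
\end{equation}
\end{proposition}

\begin{proof}
We use cylindrical coordinates $(r,\theta,x_3)$, $r>0$, with unit
vectors ${\bf e}_r,{\bf e}_\theta$. Then
$$
\bsigma\cdot{\bf e}_r=\begin{pmatrix}0&e^{-i\theta}\\ e^{i\theta}&0\end{pmatrix},
\qquad
\bsigma\cdot{\bf e}_\theta=\begin{pmatrix}0&-ie^{-i\theta}\\ ie^{i\theta}&0\end{pmatrix}.
$$
The spinor $\phi=r^{-1/2}(1,ie^{i\theta})^{\rm T}$ satisfies
$(\bsigma\cdot{\bf e}_\theta)\phi=\phi$ and
$$
\bsigma\cdot\nabla\phi
=-\frac1{2r^{3/2}}\begin{pmatrix}i\\ e^{i\theta}\end{pmatrix}
+\frac1{r^{3/2}}\begin{pmatrix}i\\0\end{pmatrix}=\frac i{2r}\,\phi .
$$
Let $f=(r-2)^2+x_3^2$. As $\nabla f\perp{\bf e}_\theta$, we have
$(\bsigma\cdot\nabla f)\phi=(\bsigma\cdot\nabla f)(\bsigma\cdot{\bf e}_\theta)\phi
=i\bsigma\cdot(\nabla f\times{\bf e}_\theta)\phi$. Hence, for $r>0$,
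$$
\bsigma\cdot(-i\nabla+A_t)\psi_t=0,\qquad\text{where}\quad
\psi_t=e^{-tf}\phi,\quad
A_t=t\,\nabla f\times{\bf e}_\theta-\frac{{\bf e}_\theta}{2r}.
$$
The open solid torus $\{f<4\}$ avoids the axis and lies in $(-4,4)^3$.
Fix real $\chi,\widetilde\chi\in C_0^\infty(\{f<4\})$ with $\chi=1$ on
$\{f\le2\}$ and $\widetilde\chi=1$ on the support of $\chi$. Then
$$
\int|\bsigma\cdot(-i\nabla+\widetilde\chi A_t)\chi\psi_t|^2
=\int|\nabla\chi|^2|\psi_t|^2\le Ce^{-4t},
$$
and, since $t\ge1$,
$$
\int|\chi\psi_t|^2\ge\int_{f\le1}|\psi_t|^2\ge ce^{-2t},\qquad
\int|\nabla\times(\widetilde\chi A_t)|^2\le Ct^2 .
$$
We may assume that $Q$ is centered at the origin. Put
$A(x)=(8h/R)(\widetilde\chi A_t)(8x/R)$, and let $\psi$ be the normalized
multiple of $(\chi\psi_t)(8x/R)$. Because $e^{-2t}\le\kappa^2/v$, the
left side of \eqref{eq:ring} is at most
$$
Ch^2R^{-2}e^{-2t}+C\beta h^2t^2R^{-1}\le C(a^{-2}+a^{-1})\,v .
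$$
It remains to take $a$ large.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:stab}]
Let $Q_1,\dots,Q_n$ be disjoint open cubes, and suppose that
$V\ge v_i>0$ on $Q_i$. If $v_i\ge\kappa^2$, let $t_i,R_i$ be as in
Proposition~\ref{prop:ring} with $v=v_i$. Since
$\lfloor x\rfloor^3\ge x^3/8-1$ for $x\ge0$, we can fit at least
$|Q_i|/(8R_i^3)-1$ disjoint open cubes of side $R_i$ into $Q_i$. In each
of these we place a pair $(A,\psi)$ from the proposition, and we add up
the vector potentials. The supports are disjoint, so the spinors are
orthonormal, and each small cube in $Q_i$ contributes at most $-v_i/2$
to the total energy. Thus, for all $h$ and $\beta$,
\begin{equation}\label{eq:packing}
h^3E^{\rm P}(\beta,h,V)\le
-\sum_{i:\,v_i\ge\kappa^2}\frac{v_i^4\,|Q_i|}{16a^3\kappa^3t_i^6}
+h^3\sum_{i=1}^nv_i .
\end{equation}
By taking a lower Riemann sum, we choose the $Q_i$ and $v_i$, depending
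only on $V$ and $\e$, so that
$\sum_iv_i^{4-\e}|Q_i|\ge\frac12\int[V]_+^{4-\e}$. There is
$c_\e\in(0,L]$ such that $(16a^3t_i^6)^{-1}\ge c_\e(\kappa^2/v_i)^\e$
whenever $v_i\ge\kappa^2$. For the other indices we have
$\kappa^{-3+2\e}v_i^{4-\e}\le v_i^{5/2}$. Therefore
$$
h^3E^{\rm P}(\beta,h,V)\le-\frac{c_\e}2\,\kappa^{-3+2\e}\int[V]_+^{4-\e}
+L\int[V]_+^{5/2}+h^3\sum_{i=1}^nv_i .
$$
On the other hand, $A=0$ and \eqref{eq:weyl0} give
$h^3E^{\rm P}(\beta,h,V)\le-2L\int[V]_+^{5/2}+o(1)$, where the $o(1)$
depends only on $V$ and $h$. The mean of these two bounds is
\eqref{eq:upper}, with $C_\e=c_\e/4$.
\end{proof}

\section{Semiclassics for weak fields: Proof of Theorem~\ref{thm:weak}}\label{sec:weak}

By Proposition~\ref{prop:spin} it will be enough to treat the
Schr\"odinger operator.

\begin{proposition}[Removing the field]\label{prop:cs}
Let $U\ge0$ be continuous with compact support, and let
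$\omega(\ell)=\sup_{|x-y|\le\ell}|U(x)-U(y)|$. There is a constant $K$,
depending only on $U$, such that for $h>0$, $0<\delta\le1$ and
$\kappa\ge K\delta^{-3}$,
$$
h^3E^{\rm S}(\beta,h,U)\ge-(1+\delta)^{3/2}L\int U^{5/2}
-K\big(\omega(h/\delta)+C\delta\big).
$$
\end{proposition}

\begin{proof}
Fix $A\in H^1$. After a gauge transformation we may assume that
$\nabla\cdot A=0$, so that $\int|\nabla\otimes A|^2=\int B^2$ (see
Appendix~\ref{app:forms}). By \eqref{eq:clr}, the negative spectrum of
$H=T^{\rm S}_h(A)-U$ consists of finitely many eigenvalues
$\lambda_1,\dots,\lambda_n$. Let $\psi_j$ be corresponding orthonormal
eigenfunctions and let $\varrho=\sum_j|\psi_j|^2$. We claim that
\begin{equation}\label{eq:density}
\int\varrho\le Kh^{-3},\qquad\|\varrho\|_\infty\le Kh^{-3},
\end{equation}
with $K$ depending only on $U$. The first bound is \eqref{eq:clr}. For
the second, let $\alpha\in\bC^n$ be a unit vector. Then
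$\sum_j\alpha_j\psi_j=e^{-H}f$, where
$f=\sum_j\alpha_je^{\lambda_j}\psi_j$ has $\|f\|_2\le1$. The
convolution kernel of $e^{h^2\Delta}$ has $L^2$-norm
$(8\pi h^2)^{-3/4}$, so \eqref{eq:dia} gives
$$
\Big|\sum_j\alpha_j\psi_j(x)\Big|^2\le e^{2\|U\|_\infty}(8\pi h^2)^{-3/2}
\qquad\text{a.e.}
$$
The supremum of the left side over a countable dense set of $\alpha$
is $\varrho(x)$. This proves \eqref{eq:density}.

Fix once and for all a real $g\in C_0^\infty$, supported in the unit
ball, with $\int g^2=1$. Let $\ell=h/\delta$ and
$g_u(x)=\ell^{-3/2}g((x-u)/\ell)$. By Bessel's inequality,
$$
m(u,p):=\sum_j\Big|\int e^{-ip\cdot x/h}g_u(x)\psi_j(x)\,\rd x\Big|^2\le1 .
$$
For fixed $u$ the vector $A(u)$ is a constant. Plancherel's theorem and
a shift of $p$ therefore give, for almost every $u$,
\begin{align}
\sum_j\big\|(-ih\nabla&+A(u))g_u\psi_j\big\|_2^2-(1+\delta)U(u)\int g_u^2\varrho
\nonumber\\
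&=\int\big(|p+A(u)|^2-(1+\delta)U(u)\big)\,m(u,p)\,\frac{\rd p}{(2\pi h)^3}
\nonumber\\
&\ge-(1+\delta)^{5/2}Lh^{-3}U(u)^{5/2}.\label{eq:bathtub}
\end{align}
On the left we write
$$
(-ih\nabla+A(u))g_u\psi_j
=g_u(-ih\nabla+A)\psi_j+\big((A(u)-A)g_u-ih\nabla g_u\big)\psi_j
$$
and use $|X+Y|^2\le(1+\delta)(|X|^2+\delta^{-1}|Y|^2)$. We then divide
\eqref{eq:bathtub} by $1+\delta$ and integrate over $u$. Since
$\int g_u(x)^2\rd u=1$, $\int|\nabla g_u(x)|^2\rd u=C\ell^{-2}$, and
$U(u)\ge U(x)-\omega(\ell)$ whenever $g_u(x)\ne0$, we obtain
\begin{align}
-(1+\delta)^{3/2}Lh^{-3}\int U^{5/2}
&\le\tr H_-+\Big(\omega(\ell)+\frac{Ch^2}{\delta\ell^2}\Big)\int\varrho\nonumber\\
&\quad+\frac{\|\varrho\|_\infty}{\delta}
\iint|A(x)-A(u)|^2g_u(x)^2\,\rd x\,\rd u .\label{eq:main}
\end{align}
The double integral is an average of $\|A(\cdot+z)-A\|_2^2$ over
$|z|\le\ell$. It is thus at most
$\ell^2\int|\nabla\otimes A|^2=\ell^2\int B^2$. By \eqref{eq:density}
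and $\ell=h/\delta$, the right side of \eqref{eq:main} does not exceed
$$
\tr H_-+Kh^{-3}\big(\omega(h/\delta)+C\delta\big)+\frac K{\delta^3h}\int B^2 .
$$
The last coefficient is at most $\beta$ by assumption, and $A$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The second equalities in \eqref{eq:weylP} and \eqref{eq:weylS} are
\eqref{eq:weyl0}. As $E^{\rm S,P}(\beta,h,V)\le E^{\rm S,P}(\infty,h,V)$,
only lower bounds are needed, and for these we may assume $V\ge0$. Each
$\liminf$ below refers to $h\to0$, $\kappa\to\infty$.

For fixed $U$ as in Proposition~\ref{prop:cs}, taking first this limit
and then $\delta\to0$ gives
\begin{equation}\label{eq:nice}
\liminf h^3E^{\rm S}(\beta,h,U)\ge-L\int U^{5/2}.
\end{equation}
Given $0<\eta<1$, choose such a $U$ with $\|V-U\|_{5/2}\le\eta$. The
function $W=U+(V-U)/\eta$ satisfies $\|W\|_{5/2}\le\|V\|_{5/2}+2$, and
with $S=T_h^{\rm S}(A)$ we have $S-V=(1-\eta)(S-U)+\eta(S-W)$. By the
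concavity of $H\mapsto\tr H_-$ and by \eqref{eq:lt},
$$
\tr(S-V)_-\ge\tr(S-U)_--C\eta h^{-3}\big(\|V\|_{5/2}+2\big)^{5/2}
$$
for every $A$. Add the field energy, minimize over $A$, use
\eqref{eq:nice} and let $\eta\to0$. This proves \eqref{eq:weylS}.

If also $V\in L^4$, then Proposition~\ref{prop:spin} and
\eqref{eq:weylS} give, for every $0<\delta\le1$,
$$
\liminf h^3E^{\rm P}(\beta,h,V)\ge-2L(1+\delta)^{5/2}\int V^{5/2}.
$$
Letting $\delta\to0$ proves \eqref{eq:weylP}.
\end{proof}

\appendix
\section{Quadratic forms and choice of gauge}\label{app:forms}

As in \cite{EFS1}, for $H=T^{\rm S,P}_h(A)-V$ with $V\in L^1_{\rm loc}$,
we define $\tr H_-$ as the infimum of $\sum_j\langle\phi_j,H\phi_j\rangle$
over finite, possibly empty, orthonormal families in $C_0^\infty$. It
is monotone and concave in $H$. When it is finite, it equals the sum of
the negative eigenvalues of the Friedrichs extension.

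In our lower bounds $A\in H^1$, so $|A|^2\in L^3$ and $B\in L^2$, and
all potentials lie in $L^2+L^\infty$. Such functions are
infinitesimally form bounded with respect to $-\Delta$. Hence all the
operators there have form domain $H^1$ and form core $C_0^\infty$.
Identities and inequalities between them are meant as forms on $H^1$.

Given $A\in H^1$, define $A'\in H^1$ by
$\widehat{A'}(k)=\widehat A(k)-|k|^{-2}(k\cdot\widehat A(k))k$. Then
$\nabla\cdot A'=0$ and $\nabla\times A'=B$, and Plancherel's theorem gives
$$
\int|\nabla\otimes A'|^2:=\sum_{i,j}\int|\partial_iA'_j|^2=\int B^2 .
$$
The curl-free field $A-A'$ equals $\nabla\varphi$ for a real
$\varphi\in H^2_{\rm loc}$. Since $\nabla\varphi\in L^3$ and
$H^1\subset L^6$, multiplication by $e^{i\varphi/h}$ preserves $H^1$.
It is a unitary equivalence between $T^{\rm S}_h(A)-U$ and
$T^{\rm S}_h(A')-U$.

\end{document}
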